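# Admissible and minimax Bayesian predictive densities with integrated $L_1$ loss

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Bayesian estimation of the density $q(|y-\theta|^2)$ from $X\sim p(|x-\theta|^2)$, $\theta\in\mathbb R^d$, under integrated $L_1$ loss. For light-tailed $p$, smooth strictly decreasing $q$ and priors $\pi$ with regular tails, we prove that the generalized Bayes predictive density is admissible if and only if $\int^\infty\{r^{d-1}\pi(r\omega)\}^{-1}dr$ diverges in every direction $\omega$. This is Brown's integral test for squared error, and it involves neither $p$ nor $q$. We also obtain a uniform expansion of the frequentist risk in terms of $\Delta\sqrt\pi/\sqrt\pi$. Consequently, the minimum risk equivariant density is admissible for $d=1,2$, and is dominated by admissible Bayesian densities for every $d\ge3$. Regular proper priors with minimax Bayes densities exist exactly when $d\ge5$. In contrast with Kullback–Leibler loss, Stein's harmonic prior can fail to be minimax in the normal model.

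## 1. Introduction

Given $\theta\in\mathbb R^d$, let $X$ and $Y$ be independent with known spherically symmetric densities
$$P(x-\theta)=p(|x-\theta|^2),\qquad q_\theta(y)=q(|y-\theta|^2)=Q(|y-\theta|).$$
A predictive density $\hat q(\cdot;X)$ is evaluated by the loss and risk
$$L(\theta,f)=\int|f-q_\theta|\,dy=2-2\int\min(f,q_\theta)\,dy,\qquad R(\theta,\hat q)=\mathbb E_\theta L\big(\theta,\hat q(\cdot;X)\big).\tag{1}$$
The loss is twice the total variation distance, and the last integral is the overlap coefficient. We assume throughout:

* **(A1)** $P$ is positive and locally Lipschitz, and $P$ and $|\nabla P|$ decay faster than every power of $|x|$.
* **(A2)** $Q$ is continuous on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $Q'<0$ and $|Q'(r)|+|Q''(r)|=O(r^{-d-1})$ as $r\to\infty$.

Normal and Laplace-type densities satisfy both conditions. The density of $Y$ may also be Student or Cauchy.

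For a normal mean under squared error loss, there are three classical results on the choice of prior. Brown (1971) characterized admissibility through the recurrence of a diffusion. Stein (1981) showed that superharmonicity of the square root of the marginal density gives minimaxity. Strawderman (1971, 1972) identified $d=5$ as the threshold for proper Bayes minimax estimators.

Counterparts for Kullback–Leibler prediction are due to Komaki (2001), George et al. (2006) and Brown et al. (2008); see also Takanashi & McAlinn (2026) for infinitely divisible models. Maruyama et al. (2019) obtained results for $\alpha$-divergence. Brown (1979) argued heuristically that admissibility should depend little on the loss.

Much less is known for $L_1$ loss. Kubokawa et al. (2017) improved on the plug-in density $q(|y-X|^2)$ by shrinkage for $d\ge4$, and by scale expansion for $d=1$. Bhagwat & Marchand (2022) obtained scale expansion improvements for $d\ge2$, and singled out Bayesian densities as a main difficulty. These works do not determine which densities are admissible, or whether a Bayesian density can dominate the minimum risk equivariant (MRE) density. We answer both questions for Bayesian densities with regular priors, through:

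**(i)** a necessary and sufficient condition for admissibility (Theorem 1);

**(ii)** a uniform expansion of the risk (Theorem 2);

**(iii)** admissible minimax Bayesian improvements on the MRE density for $d\ge3$, with proper priors for $d\ge5$ (Theorem 3).

Several ingredients are borrowed. Lemma 1 is the common-quantile solution of a newsvendor problem with a budget constraint (e.g., Gerding et al., 2024), and we claim no novelty for it. The sufficiency half of Theorem 1 uses the method of Blyth (1951) and the notion of quadratic regularity of Eaton (1992). Inadmissibility of the MRE density for $d\geq 3$ is what Brown (1966) leads one to expect. The main work is in the necessity half of Theorem 1 and in Theorem 2. There the action space is infinite dimensional, the loss is not smooth, and no unbiased estimate of risk is available.

The paper is organized as follows. **Section 2** describes the Bayes density and its dependence on the posterior. **Section 3** contains the main results. **Sections 4 and 5** give examples, including the failure of the harmonic prior, and concluding remarks.

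## 2. Bayesian predictive densities under $L_1$ loss

We write $B(y,r)$ for an open ball and $TV$ for total variation distance. We also write $P$ for the distribution with density $P$.

### 2.1. The Bayes density

**Lemma 1.** *Let $\mu$ be a probability with a positive density, and put $F_\mu(y,r)=\mu(B(y,r))$. There are a unique $\alpha_\mu\in(0,1)$ and a unique function $\rho_\mu$ such that*
$$F_\mu(y,\rho_\mu(y))=\alpha_\mu\ \text{ for all }y,\qquad \int Q(\rho_\mu(y))\,dy=1 .$$
*The density $f_\mu=Q\circ\rho_\mu$ is the a.e. unique minimizer of $\int L(z,f)\,\mu(dz)$.*

**Proof.** Let $\rho_\alpha(y)$ solve $F_\mu(y,r)=\alpha$. It increases continuously from $0$ to $\infty$ with $\alpha$. By inclusion of balls, it is $1$-Lipschitz in $y$ and differs from $|y|$ by a bounded amount. Hence $\int Q(\rho_\alpha)\,dy$ is finite and decreases continuously from $\infty$ to $0$, which determines $\alpha_\mu$. For any density $f$, (1) gives
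$$\int\{L(z,f)-L(z,f_\mu)\}\,\mu(dz)=2\int\!\!\int_{f(y)}^{f_\mu(y)}\big[\mu\{z:q_z(y)>t\}-\alpha_\mu\big]\,dt\,dy .$$
The constant $\alpha_\mu$ may be inserted because both densities integrate to one. The bracket is positive for $t<f_\mu(y)$ and negative for $t>f_\mu(y)$. ∎

For any two densities $Q\circ\rho$ and $Q\circ\rho'$ and any constant $\alpha$, (1) similarly gives
$$L(z,Q\circ\rho')-L(z,Q\circ\rho)=2\int\!\!\int_{\rho(y)}^{\rho'(y)}|Q'(r)|\,\big(\mathbb I\{|y-z|<r\}-\alpha\big)\,dr\,dy .\tag{2}$$

For a positive prior density $\pi$ with finite marginal $m(x)=\int\pi(x+z)P(z)\,dz$, let
$$\mu_x(dz)=\pi(x+z)P(z)\,dz/m(x)$$
be the posterior distribution of $\theta-x$. Write $\rho_x,f_x$ for $\rho_{\mu_x},f_{\mu_x}$. The generalized Bayes density and its risk are
$$\hat q_\pi(y;x)=f_x(y-x),\qquad R(\theta,\hat q_\pi)=\int L(z,f_{\theta-z})\,P(z)\,dz .$$

For the uniform prior, $\mu_x=P$, and we write $\alpha_U,\rho_U,f_U,\hat q_U$. The function $\rho_U$ is radial. An equivariant density $f(y-x)$ has risk $\int L(z,f)P(z)\,dz$, so $\hat q_U$ is the MRE density. We denote its constant risk by $R_U$.

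### 2.2. Dependence on the posterior

Fix $K>0$. For continuous $v$, set
$$\|v\|=\sup_z(1+|z|)^{-2K-5}|v(z)|,\qquad F_v(y,r)=\int_{B(y,r)}vP\,dz .$$
Here the positive constants $c,C$ depend only on $d,p,q,K$.

Let $\delta=\frac12\inf\rho_U$, which is positive because $P$ is bounded. Let $\Sigma=\{(y,r):|r-\rho_U(y)|\le\delta\}$. We use three facts.

* **(F1)** $|F_v|+|\partial_rF_v|\le C\|v\|$. Indeed, $\partial_rF_v$ is the integral of $vP$ over a sphere, and the area of a sphere inside any unit cube is uniformly bounded.
* **(F2)** On $\Sigma$, the function $\varphi(y,r)=\partial_rF_1(y,r)$ is at least $c$ and is Lipschitz in $r$, uniformly in $y$. For the lower bound, each such sphere has radius at least $\delta$ and passes within a bounded distance of the origin. The Lipschitz bound follows from $\varphi=r^{d-1}\int_{S^{d-1}}P(y+r\omega)\,d\omega$ and (A1).
* **(F3)** $\Lambda(y)=\sup\{|Q'(r)|+|Q''(r)|:(y,r)\in\Sigma\}$ is integrable, by (A2).

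Put $\varphi_U(y)=\varphi(y,\rho_U(y))$, and define the linear map
$$\mathcal Dv(y)=\frac{\dot\alpha(v)-F_v(y,\rho_U(y))}{\varphi_U(y)},$$
where the constant $\dot\alpha(v)$ is determined by $\int|Q'(\rho_U)|\,\mathcal Dv\,dy=0$. Then $\sup|\mathcal Dv|\le C\|v\|$.

For a linear function $v(z)=h^\top z$, oddness gives $\dot\alpha(v)=0$, so
$$\mathcal Dv=-\frac{h^\top M}{\varphi_U},\qquad M(y)=\int_{B(y,\rho_U(y))}zP(z)\,dz .\tag{3}$$

A *weight* is a positive continuous $w$ with $\int wP=1$. We let $\mu_w$ have density $wP$, and write $\rho_w,\alpha_w$ for the quantities in Lemma 1.

**Lemma 2.** *Let $w,w'$ be weights with $\|w-1\|$ and $\|w'-1\|$ sufficiently small, and let $\nu$ be a probability with a positive density.*

**(a)** *If $TV(\nu,\mu_w)$ is sufficiently small, then the graph of $\rho_\nu$ lies in $\Sigma$, and $\sup|\rho_\nu-\rho_w|\le C\,TV(\nu,\mu_w)$.*

**(b)** *For every absolutely continuous probability $\lambda$ and every density $f$,*
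$$\int\{L(z,f_\nu)-L(z,f)\}\,\lambda(dz)\le C\{TV(\nu,\mu_w)+TV(\lambda,\mu_w)\}^2 .$$

**(c)** *With $e=\|w-1\|+\|w'-1\|$, and uniformly in $y$,*
$$\rho_{w'}-\rho_w=\mathcal D(w'-w)+O(e\,\|w'-w\|).$$

**Proof.** **(a)** Let $\mu,\nu$ have positive densities, and put $\tau=TV(\mu,\nu)$. If $\alpha_\nu>\alpha_\mu+\tau$, then $\rho_\nu>\rho_\mu$ everywhere, which contradicts $\int f_\nu=\int f_\mu$. By symmetry $|\alpha_\nu-\alpha_\mu|\le\tau$, and therefore
$$|F_\mu(y,\rho_\nu(y))-\alpha_\mu|\le2\tau .\tag{4}$$
Suppose that $|\rho_\mu-\rho_U|\le\delta/2$ and $\partial_rF_\mu\ge c/2$ on $\Sigma$. Then (4) gives $|\rho_\nu-\rho_\mu|\le4\tau/c$ for small $\tau$. Apply this first to the pair $(P,\mu_w)$. By (F1) and (F2), it then applies to the pair $(\mu_w,\nu)$.

**(b)** Let $s$ be the sum of the two distances. Since $L\le2$, we may assume $s$ is small. Mixing $\lambda$ with a vanishing proportion of $\mu_w$, we may also assume that $\lambda$ has a positive density. The left side is largest for $f=f_\lambda$, when by (2) it equals
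$$2\int\!\!\int_{\rho_\lambda}^{\rho_\nu}|Q'(r)|\,\{F_\lambda(y,r)-\alpha_\lambda\}\,dr\,dy .$$
The inner interval has length at most $Cs$ by (a). On it, $|F_\lambda-\alpha_\lambda|\le2s$ by (4). Now use (F3).

**(c)** Put $v=w'-w$ and $u=\rho_{w'}-\rho_w$. By (a), $u=O(\|v\|)$, and both radii are $\rho_U+O(e)$. Subtracting the defining equations in Lemma 1 and using (F1)–(F3), we get
$$\alpha_{w'}-\alpha_w=F_v(y,\rho_U)+\varphi_Uu+O(e\|v\|),\qquad \int|Q'(\rho_U)|\,u\,dy=O(e\|v\|).$$
Solve the first relation for $u$ and substitute into the second. This gives $\alpha_{w'}-\alpha_w=\dot\alpha(v)+O(e\|v\|)$, and the result follows. ∎

### 2.3. Regular priors

For $b\ge1$, let $\varepsilon_b(\theta)=(b^2+|\theta|^2)^{-1/2}$. Let $\mathcal P(K,b)$ be the class of positive $C^3$ functions with
$$|\nabla^j\log\pi(\theta)|\le K\varepsilon_b(\theta)^j,\qquad j=1,2,3 .$$
We call a prior **regular** if it is positive, locally integrable, and equal outside a compact set to a member $\tilde\pi$ of some $\mathcal P(K,1)$. Spherical symmetry is not required. Examples include the uniform prior, Stein's prior $|\theta|^{2-d}$, Student priors, and finite mixtures of their translates.

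**Lemma 3.** *Let $\pi\in\mathcal P(K,b)$, $h=\nabla\log\pi$, and $w_x(z)=\pi(x+z)/m(x)$. Then*
$$\pi(x+z)\le(1+|z|)^{2K}\pi(x).\tag{5}$$
*Moreover, with $\varepsilon=\varepsilon_b(x)$, in the norm $\|\cdot\|$ and uniformly in $x$ and $b$,*
$$w_x(z)=1+h(x)^\top z+O(\varepsilon^2),\qquad \nabla_xw_x(z)=\nabla h(x)\,z+O(\varepsilon^3).\tag{6}$$

**Proof.** The integral of $\varepsilon_b$ along a segment of length $\ell$ is at most $2\log(1+\ell)$, which gives (5).

Put $u_x(z)=\pi(x+z)/\pi(x)$. We have $|\nabla^j\pi|\le C\varepsilon_b^j\pi$ and $\varepsilon_b(x+z)\le(1+|z|)\varepsilon_b(x)$. Taylor's formula and (5) then give, in norm,
$$u_x=1+h(x)^\top z+O(\varepsilon^2),\qquad\nabla_xu_x=u_x\{h(x+z)-h(x)\}=\nabla h(x)z+O(\varepsilon^3).$$
Since $\int zP=0$, the normalizing constant $\int u_xP$ is $1+O(\varepsilon^2)$ and has gradient $O(\varepsilon^3)$. It is bounded below by (5). Dividing by it gives (6). ∎

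For a regular $\pi$, tildes refer to $\tilde\pi$, and constants may depend on $\pi$. The difference $\pi-\tilde\pi$ is integrable with compact support, and $\tilde m(x)\ge c(1+|x|)^{-2K}$. So by (A1),
$$\tau_x:=TV(\mu_x,\tilde\mu_x)=O(|x|^{-k})\quad\text{for every }k.\tag{7}$$
Lemmas 2(a) and 3 now give, as $|x|\to\infty$, uniformly in $y$ and in bounded $z$,
$$\rho_x=\rho_U+O(|x|^{-1}),\qquad\rho_{x-z}=\tilde\rho_x+O(|x|^{-2}).\tag{8}$$

## 3. Risk analysis: admissibility and dominance

### 3.1. A necessary and sufficient condition for admissibility

**Theorem 1.** *Let $d\ge1$ and let $\pi$ be regular. Then $\hat q_\pi$ is admissible under $L_1$ loss if and only if*
$$\int^\infty\frac{dr}{r^{d-1}\pi(r\omega)}=\infty\quad\text{for every unit vector }\omega .\tag{9}$$

For $d\ge2$, the oscillation of $\log\pi$ over large spheres centered at $0$ is bounded, so one direction suffices. For $d=1$, (9) is a condition on each of the two tails.

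**Proof.** Part **(A)** proves sufficiency and part **(B)** proves necessity.

**(A)** Assume (9). For large $n$, let
$$g_n(\theta)=\Big(1-\frac1n\int_n^{\max(n,|\theta|)}\frac{ds}{s^{d-1}\pi(s\omega)}\Big)_+,$$
where $\omega$ is fixed if $d\ge2$, and $\omega=\operatorname{sign}\theta$ if $d=1$. Then $g_n$ is Lipschitz with compact support, equals $1$ on $B(0,n)$, and satisfies $\int|\nabla g_n|^2\tilde\pi\le C/n$.

Let $m_n$ and $\lambda_{n,x}$ be the marginal and the centered posterior for the finite prior $g_n^2\pi$. For any predictive density $\hat q$,
$$\int\{R(\theta,\hat q_\pi)-R(\theta,\hat q)\}\,g_n^2\pi\,d\theta\le\int m_n(x)\,e_n(x)\,dx,\tag{10}$$
where $e_n(x)=\sup_f\int\{L(z,f_x)-L(z,f)\}\,\lambda_{n,x}(dz)$. We show that the right side tends to $0$.

Put $t_n(x)=TV(\lambda_{n,x},\mu_x)$. Since $f_x$ is optimal for $\mu_x$, we have $e_n\le4t_n$. By dominated convergence, any fixed ball $|x|\le x_1$ therefore contributes $o(1)$ to (10). For $|x|>x_1$ with $x_1$ large, Lemma 2(b) gives $e_n\le C(t_n^2+\tau_x^2)$. By (7), $\int_{|x|>x_1}\tau_x^2\,m\,dx\to0$ as $x_1\to\infty$. As $m_n\le m$, it remains to show that $\int m_nt_n^2\,dx\to0$.

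Let $g,g'$ be independent copies of $g_n(x+Z)$ with $Z\sim\mu_x$. By Cauchy–Schwarz,
$$t_n\le\frac{\mathbb E|g^2-g'^2|}{2\,\mathbb Eg^2}\le\Big(\frac{2\operatorname{Var}g}{\mathbb Eg^2}\Big)^{1/2}.$$
Also $m_n=m\,\mathbb Eg^2$ and $\operatorname{Var}g\le\mathbb E\{g-g_n(x)\}^2$. Hence
$$\int m_nt_n^2\,dx\le2\iint\{g_n(\theta)-g_n(\theta-z)\}^2\,\pi(\theta)P(z)\,d\theta\,dz .$$
Replacing $\pi$ by $\tilde\pi$ changes the right side by at most $C\int_{|z|>n-C}P=o(1)$. Next,
$$\{g_n(\theta)-g_n(\theta-z)\}^2\le|z|^2\int_0^1|\nabla g_n(\theta-sz)|^2\,ds .$$
Together with (5), this bounds the integral with $\tilde\pi$ by $C\int|\nabla g_n|^2\tilde\pi$, which tends to $0$.

All risk functions are continuous, by continuity of translations in $L_1$. If $\hat q$ dominated $\hat q_\pi$, the left side of (10) would stay above a positive constant. So $\hat q_\pi$ is admissible.

**(B)** Suppose that $S(r)=\int_r^\infty\{s^{d-1}\pi(s\omega)\}^{-1}ds$ is finite for some $\omega$ and large $r$. We construct a dominating density by moving a little predictive mass towards the origin when $X$ is large.

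The construction has three parameters, chosen in this order: $N$ large, $T$ large, and $t>0$ with $tS(T)$ small. The constants $c,C$ depend on none of them, and $C_N$ may depend on $N$.

*The direction of the perturbation.* Let $\Omega=\{|x|>T\}$ if $d\ge2$, and $\Omega=\{x:x\omega>T\}$ if $d=1$. With $r=|x|$, define
$$G(x)=-\exp\Big\{-\frac{S(r)}{S(T)}-\frac{NT}{r}\Big\}\,\frac{x}{r^d\pi(x)}\,\mathbb I_\Omega(x),\qquad a(x)=|G(x)| .$$
Since $\pi(s\omega)\asymp\pi(r\omega)$ for $r\le s\le2r$, we have $r|S'(r)|\le CS(r)$. Regularity gives $|S''|\le C|S'|/r$. Thus, on $\Omega$,
$$a\le C|S'(r)|\le\frac{CS(T)}{T},\qquad|\nabla^jG|\le\frac{C_Na}{r^j}\quad(j=1,2),\tag{11}$$
$$\frac{\operatorname{div}(\pi G)}{\pi}=-a\Big\{\frac{|S'(r)|}{S(T)}+\frac{NT}{r^2}\Big\}.\tag{12}$$

Let $r_1$ be the value of $\rho_U$ on the unit sphere, and put $r_2=r_1+2$. For $T$ large, $a$ varies by a factor of at most $2$ over the intersection of $\Omega$ with any ball of radius $r_2$.

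*The perturbed density.* Let $\chi$ be the indicator of the shell $1\le|y|\le9/8$, and set
$$f_x^s(y)=f_x(y)+s\,G(x)^\top y\,\chi(y),\qquad0\le s\le t .$$
The added term is odd and small. By (8), (11) and the Lipschitz property of $\rho_U$, each $f_x^s$ is a density. For $x\in\Omega$ it equals $Q(\rho_x^s)$ on the shell, where
$$|\rho^s_x-\rho_x|\le Cta(x),\qquad|\rho_x^s-r_1|\le\tfrac14 .$$

Let $2t\,\Gamma(\theta)$ be the risk of $f_X^t(\cdot-X)$ minus that of $\hat q_\pi$. Differentiating (1) in $s$ gives
$$\Gamma(\theta)=-\frac1t\int_0^t\!\!\iint P(z)\,G(\theta-z)^\top y\,\chi(y)\,\mathbb I\{|y-z|<\rho^s_{\theta-z}(y)\}\,dy\,dz\,ds .\tag{13}$$
Only $|z|<r_2$ contributes. If $\rho^s_{\theta-z}(y)$ is replaced by a function of $y$ within distance $\gamma$ of it, the indicator changes only for $z$ in a shell of width $2\gamma$. So (13) changes by at most $C\gamma\sup_{B(\theta,r_2)}a$.

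*A positive kernel.* Define
$$V(z)=\int y\,\chi(y)\,\mathbb I\{|y-z|<\rho_U(y)\}\,dy .$$
By symmetry, $V(z)=v(|z|)z/|z|$ for some function $v$. Reflecting $y$ in the hyperplane $z^\perp$ shows that $v\ge0$. For $|z|$ slightly below $r_1+1$, points of the shell near $z/|z|$ are counted and their mirror images are not, so $v(|z|)>0$.

Hence $\kappa(z)=\int_{|z|}^\infty v(s)\,p(s^2)\,ds$ is nonnegative, Lipschitz, supported in $B(0,r_2)$, and positive on $B(0,r_1+1)$. It satisfies
$$PV=-\nabla\kappa,\qquad\int Vz^\top P\,dz=\beta I_d,\quad\text{with }\beta=\int\kappa>0 .\tag{14}$$

We now determine the sign of $\Gamma(\theta)$ in three cases.

*Case 1: $\operatorname{dist}(\theta,\Omega)\ge r_1+\frac14$.* Let $x=\theta-z\in\Omega$, and let $u=-x/|x|$ be the direction of $G(x)$. Then $z^\top u\ge r_1+\frac14$. If $y^\top u<0$, it follows that $|y-z|>r_1+\frac14$, and the indicator in (13) vanishes. Thus $\Gamma(\theta)\le0$.

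*Case 2: $\operatorname{dist}(\theta,\Omega)<r_1+\frac14$ and $B(\theta,r_2)\not\subset\Omega$.* Let $\bar a=\sup_{B(\theta,r_2)}a$. By (8) and (11), we may replace $\rho^s_{\theta-z}$ by $\rho_U$ with $\gamma=C/T$. By (14) and the divergence theorem,
$$\Gamma(\theta)=\int_\Omega\kappa(\theta-x)\operatorname{div}G(x)\,dx-\int_{\partial\Omega}\kappa(\theta-x)\,a(x)\,d\sigma(x)+O(\bar a/T).$$
On $\Omega\cap B(\theta,r_2)$ we have $T<r\le2T$, so (12) gives
$$\operatorname{div}G\le-a\,(N/4-K)/T .$$
Moreover, $\Omega\cap B(\theta,r_1+\frac34)$ contains a ball of radius $\frac14$, on which $\kappa(\theta-x)\ge c$. For $N>4K$ it follows that
$$\Gamma(\theta)\le\frac{\bar a}{T}\,\{C-c(N/4-K)\}.$$
We fix $N$ so that this is negative.

*Case 3: $B(\theta,r_2)\subset\Omega$.* Write $r=|\theta|$, $a=a(\theta)$ and $h=\nabla\log\pi(\theta)$. By (8), we may replace $\rho^s_{\theta-z}$ by $\tilde\rho_\theta$ with $\gamma=C(r^{-2}+ta)$. Define $V_\theta$ like $V$, with $\tilde\rho_\theta$ in place of $\rho_U$. Then $\int|V_\theta-V|\le C/r$, and
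$$\Gamma(\theta)=-\int G(\theta-z)^\top V_\theta(z)P(z)\,dz+O(ar^{-2}+ta^2).$$
All the balls $B(y,\tilde\rho_\theta(y))$ have the same $\tilde\mu_\theta$-mass, and $\int y\chi\,dy=0$. Hence $\int V_\theta\,\tilde w_\theta P\,dz=0$. With (6) and (14), this gives
$$\int V_\theta P\,dz=-\beta h+O(r^{-2}).$$
Expanding $G(\theta-z)$ to first order and using (11) and (14), we obtain
$$\Gamma(\theta)\le\beta\,(G^\top h+\operatorname{div}G)(\theta)+C_Nar^{-2}+Cta^2 .$$
The first term is $\beta\operatorname{div}(\pi G)/\pi$. By (11) and (12),
$$\Gamma(\theta)\le-a\Big\{|S'(r)|\Big(\frac{\beta}{S(T)}-Ct\Big)+\frac{\beta NT-C_N}{r^2}\Big\}.$$
This is negative for $T$ large and $tS(T)$ small.

Thus $\Gamma\le0$ everywhere, with strict inequality in Cases 2 and 3, and $\hat q_\pi$ is inadmissible. ∎

### 3.2. The frequentist risk of a Bayesian density

With $M$ as in (3), define
$$H=\frac1d\int|Q'(\rho_U(y))|\,\frac{|M(y)|^2}{\varphi_U(y)}\,dy .$$
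This is finite by (F2) and (F3). It is positive because reflection in $y^\perp$ gives $y^\top M(y)>0$ for $y\ne0$. By symmetry,
$$\int|Q'(\rho_U)|\,\frac{MM^\top}{\varphi_U}\,dy=HI_d .\tag{15}$$

**Theorem 2.** *There is a constant $C=C(d,p,q,K)$ such that, for all $b\ge1$, $\pi\in\mathcal P(K,b)$ and $\theta\in\mathbb R^d$,*
$$\Big|R(\theta,\hat q_\pi)-R_U-4H\,\frac{\Delta\sqrt\pi(\theta)}{\sqrt\pi(\theta)}\Big|\le\frac{C}{(b^2+|\theta|^2)^{3/2}} .\tag{16}$$
*For any regular $\pi$, the left side is $O(|\theta|^{-3})$ as $|\theta|\to\infty$.*

**Proof.** Put $\varepsilon=\varepsilon_b(\theta)$ and $h=\nabla\log\pi(\theta)$. All terms on the left of (16) are bounded, so we may assume that $\varepsilon$ is small. Write $R(\theta,\hat q_\pi)-R_U=J_1+J_2$, where
$$J_1=\int\{L(z,f_\theta)-L(z,f_U)\}P(z)\,dz,\qquad J_2=\int\{L(z,f_{\theta-z})-L(z,f_\theta)\}P(z)\,dz .$$

By Lemma 2(c), (3) and (6), we have $\rho_\theta-\rho_U=-h^\top M/\varphi_U+O(\varepsilon^2)$, uniformly in $y$. Using (2) with $\alpha=\alpha_U$, then (F2), (F3) and (15),
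$$\begin{aligned}J_1&=2\int\!\!\int_{\rho_U}^{\rho_\theta}|Q'(r)|\{F_1(y,r)-\alpha_U\}\,dr\,dy\\&=\int|Q'(\rho_U)|\,\varphi_U\,(\rho_\theta-\rho_U)^2\,dy+O(\varepsilon^3)=H|h|^2+O(\varepsilon^3).\end{aligned}$$

In $J_2$, the region $|z|>1/(2\varepsilon)$ contributes $O(\varepsilon^3)$ by (A1). For the remaining $z$, we have $\varepsilon_b\le2\varepsilon$ on the segment from $\theta$ to $\theta-z$. Integrating the second formula of (6) along this segment and applying Lemma 2(c),
$$\rho_{\theta-z}(y)-\rho_\theta(y)=\frac{z^\top\nabla h(\theta)M(y)}{\varphi_U(y)}+O\big(\varepsilon^3(1+|z|)^2\big).$$
This difference is $O(\varepsilon^2(1+|z|))$, and both radii are within $C\varepsilon$ of $\rho_U(y)$.

Apply (2) with $\alpha=0$. Replacing $|Q'(r)|$ by $|Q'(\rho_U)|$ costs $O(\varepsilon^3)$, by (F3). Replacing $\mathbb I\{|y-z|<r\}$ by $\mathbb I\{|y-z|<\rho_U(y)\}$ also costs $O(\varepsilon^3)$. Indeed, the indicators differ only for $z$ in a shell of width $C\varepsilon$, over which $\int(1+|z|)P\le C\varepsilon$ by (F1). Restoring the full range of $z$ and using (15),
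$$J_2=2\int|Q'(\rho_U)|\,\frac{M^\top\nabla h(\theta)M}{\varphi_U}\,dy+O(\varepsilon^3)=2H\operatorname{div}h(\theta)+O(\varepsilon^3).$$
Since $|h|^2+2\operatorname{div}h=4\Delta\sqrt\pi/\sqrt\pi$, we obtain (16).

For regular $\pi$, Lemma 2(a) and (F3) give $\int|f_x-\tilde f_x|\le C\tau_x$ for large $|x|$. By (7) and (A1), the risks of $\hat q_\pi$ and $\hat q_{\tilde\pi}$ then differ by $O(|\theta|^{-3})$. ∎

The error in (16) is uniform in $\theta$, so the expansion yields exact dominance on all of $\mathbb R^d$.

**Corollary 1.** *Let $\pi\in\mathcal P(K,1)$ satisfy $\Delta\sqrt\pi/\sqrt\pi\le-c_0(1+|\theta|^2)^{-1}$ for some $c_0>0$. Put $\pi_b(\theta)=\pi(\theta/b)$. For all sufficiently large $b$,*
$$R(\theta,\hat q_{\pi_b})<R_U\quad\text{for every }\theta .$$

**Proof.** We have $\pi_b\in\mathcal P(K,b)$ and $\Delta\sqrt{\pi_b}/\sqrt{\pi_b}\le-c_0\varepsilon_b^2$. By (16), the risk difference is at most $-\varepsilon_b^2(4Hc_0-C/b)$. ∎

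### 3.3. Dominating the MRE density

**Theorem 3.**

**(a)** *The minimax risk is $R_U$. The MRE density $\hat q_U$ is admissible if and only if $d\le2$.*

**(b)** *Let $d\ge3$ and $d-2\le k<2d-4$. For all sufficiently large $b$, the Bayes density for the prior*
$$\pi(\theta)=(b^2+|\theta|^2)^{-k/2}\tag{17}$$
*is admissible and minimax, and has risk strictly below $R_U$ at every $\theta$.*

**(c)** *There is a proper regular prior whose Bayes density is minimax if and only if $d\ge5$.*

**Proof.** **(a)** For $\pi=1$, the bound of Lemma 2(b) applies at every $x$. Part (A) above then gives
$$\int\{R_U-R(\theta,\hat q)\}\,g^2\,d\theta\le C\int|\nabla g|^2$$
for every $\hat q$ and every compactly supported Lipschitz $g\ge0$. Replacing $g$ by $g(\cdot/n)$ yields $\sup_\theta R(\theta,\hat q)\ge R_U-O(n^{-2})$. This proves minimaxity. The admissibility claim is Theorem 1 with $\pi=1$.

**(b)** For the prior (17),
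$$4\,\frac{\Delta\sqrt\pi}{\sqrt\pi}=-k\,\frac{2db^2+(2d-4-k)|\theta|^2}{(b^2+|\theta|^2)^2}.\tag{18}$$
So Corollary 1 applies when $0<k<2d-4$. Condition (9) holds exactly when $k\ge d-2$.

**(c)** If $d\ge5$, take $d<k<2d-4$ in (b). The prior (17) is then a multivariate Student density, up to a constant.

Now let $d\le4$, and let $\pi$ be regular with $\hat q_\pi$ minimax. Write $r=|\theta|$. By Theorem 2, $u=\sqrt\pi$ satisfies $\Delta u\le Cr^{-3}u$ for large $r$.

Let $v=r^{-d/2}+r^{-(d+1)/2}$. We have $\Delta r^{-\gamma}=\gamma(\gamma+2-d)r^{-\gamma-2}$, and $d\le4$. Hence, for large $r$,
$$\Delta v\ge c\,r^{-(d+5)/2}\ge Cr^{-3}v .$$
Choose $r_0$ large, and $\eta>0$ such that $u\ge\eta v$ on $r=r_0$. Suppose $u-\eta v$ is negative somewhere in $r>r_0$. Since $u>0$ and $v\to0$ at infinity, it attains a negative minimum there. At that point,
$$0\le\Delta(u-\eta v)\le Cr^{-3}(u-\eta v)<0,$$
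which is impossible. Therefore $\pi\ge\eta^2r^{-d}$ for $r>r_0$, and $\pi$ is improper. ∎

## 4. Examples

**Example 1.** The range of $k$ in Theorem 3(b) cannot be enlarged, except possibly by its upper endpoint. For $k<d-2$, the Bayes density is inadmissible by Theorem 1. For $k>2d-4$, its risk exceeds $R_U$ at large $|\theta|$, by (16) and (18).

Theorem 1 also resolves logarithmic factors. A regular prior with $\pi(\theta)\asymp|\theta|^{2-d}(\log|\theta|)^s$ at infinity gives an admissible density if and only if $s\le1$.

**Example 2.** Let $d\ge3$, and consider shrinkage towards several points $\theta_1,\dots,\theta_n$ through
$$\pi(\theta)=\sum_ic_i\,(1+|\theta-\theta_i|^2)^{-(d-2)/2},\qquad c_i>0 .$$
Then $\Delta\pi<0$ everywhere, and $|\theta|\,|\nabla\log\pi|\to d-2$ as $|\theta|\to\infty$. Since
$$4\Delta\sqrt\pi/\sqrt\pi=2\Delta\pi/\pi-|\nabla\log\pi|^2,$$
Corollary 1 applies. Condition (9) also holds. So all sufficiently large dilations of $\pi$ give admissible minimax densities.

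**Example 3.** In the normal model, Stein's harmonic prior is minimax under Kullback–Leibler loss for all variances (Komaki, 2001). Under $L_1$ loss this is false, so superharmonicity alone does not guarantee minimaxity.

**Theorem 4.** *Let $d\ge3$, $X\sim N_d(\theta,I_d)$, $Y\sim N_d(\theta,\sigma^2I_d)$ and $\pi(\theta)=|\theta|^{2-d}$. Then $\hat q_\pi$ is admissible for every $\sigma>0$, but it is not minimax for sufficiently small $\sigma$.*

**Proof.** Admissibility follows from Theorem 1. For the second claim we compare expected overlaps, $1-R/2$. Constants now depend only on $d$.

The plug-in density $q_X$ has overlap at least $c$ on the event $|X-\theta|\le\sigma$. Hence $1-R_U/2\ge c\sigma^d$. We show that $\hat q_\pi$ has expected overlap $o(\sigma^d)$ at a point $\theta_0$ with $|\theta_0|=1$.

Let $\Pi_x$ be the posterior of $\theta$. By Lemma 1, $\hat q_\pi(y;x)=Q(\rho(y))$, where $\Pi_x(B(y,\rho(y)))=\alpha$ for all $y$. Choose $J=J(d)$ such that $Q(\sigma)\operatorname{vol}B(0,J\sigma)>1$. Since $\hat q_\pi(\cdot;x)$ is a density, some $y_0\in B(0,J\sigma)$ has $\rho(y_0)>\sigma$. For small $\sigma$, this gives
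$$\alpha\ge\Pi_x(B(y_0,\sigma))\ge c\,\sigma^2e^{-|x|}P(x)/m(x).$$
On the other hand, for $|y-\theta_0|\le\frac14$ and $r\le\frac14$,
$$\Pi_x(B(y,r))\le C\,r^de^{2|x|}P(x)/m(x).$$
For such $y$ we therefore have $\rho(y)\ge\min\{\frac14,\,c(\sigma^2e^{-3|x|})^{1/d}\}$.

If $|x|\le\frac16\log(1/\sigma)$, this bound is at least $c\sigma^{5/6}$, because $d\ge3$. The overlap of $\hat q_\pi(\cdot;x)$ with $q_{\theta_0}$ is then at most
$$C\,Q(c\sigma^{5/6})+\mathbb P_{\theta_0}\big(|Y-\theta_0|>\tfrac14\big)=o(\sigma^d).$$
The event $|X|>\frac16\log(1/\sigma)$ has probability at most $C\exp(-c\log^2\sigma)=o(\sigma^d)$. Hence $R(\theta_0,\hat q_\pi)>R_U$ for small $\sigma$. ∎

For each fixed $\sigma$, Theorem 3(b) with $k=d-2$ restores minimaxity. It does so by flattening the harmonic prior near the origin and keeping its tail.

## 5. Concluding remarks

For regular priors, admissibility under integrated $L_1$ loss is decided by the same integral that Brown (1971) found for the posterior mean of a normal vector. The dimensions $3$ and $5$ keep their classical roles for all models satisfying (A1) and (A2). Minimaxity of a particular prior does depend on the loss and the model, as Theorem 4 shows.

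The results have three limits. The scale $b$ required in Theorem 3(b) has not been evaluated numerically. Theorem 1 and the nonexistence statement in Theorem 3(c) concern regular priors, and do not cover discrete or rapidly oscillating ones. Finally, (A1) excludes polynomial tails for $X$.
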